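\documentclass[a4paper]{jpsj3}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exciton Ionization in Two-Dimensional Electron-Hole Systems:\\ Exact Dilute Phase Diagram and Single-Particle Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{The crossover between electron-hole (e-h) plasma and exciton gas is derived from the full Coulomb Hamiltonian of spin-1/2 carriers, in the limit of low density and temperature. Earlier proofs of such an ionization equilibrium assume a many-body stability inequality. We prove this inequality for e-h bilayers with mass ratio at most two and separation at least $3/2$ two-dimensional Bohr radii, about 13 nm in GaAs. We also prove it for single layers with strong Keldysh screening. For these systems the Saha equation follows with no hypothesis. The occupied single-particle spectrum converges to a quasiparticle line, whose weight is the ionization ratio, and an exciton satellite of negative mass. For the single layer with the bare $1/r$ interaction, these conclusions remain conditional on the inequality. There we prove unconditionally that the Saha value bounds the ionization ratio from above, and that it is exponentially too large in part of the classical regime.}

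\kword{exciton, electron-hole bilayer, ionization ratio, Saha equation, stability of matter, spectral function}

\begin{document}
\maketitle

\section{Introduction}
A gas of electrons and holes changes between a plasma and an exciton gas as its density $n$ and temperature $T$ are varied. The change is measured by the ionization ratio $\alpha$, the fraction of carriers that move freely.

Asano and Yoshioka\cite{AY} mapped $\alpha(n,T)$ in two dimensions (2D) with a self-consistent screened $T$-matrix approximation. They used a single layer as a model of e-h bilayers. In the classical regime they found agreement with the Saha equation, and their low-temperature spectra show an exciton satellite of negative mass. Other studies use Beth-Uhlenbeck or $T$-matrix approximations\cite{ZS,PG,St}, chemical models\cite{WRG}, or simulations\cite{SFBF}. The satellite has also been calculated for independent excitons\cite{RK}. These methods give no bound on the effect of larger complexes or of a dense phase.

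Rigorous results exist for hydrogen in three dimensions. Fefferman\cite{Fe} derived the atomic gas, and the method was developed further in Refs.~\citen{CLY} and \citen{GS}. Macris and Martin\cite{MM} derived the Saha equation. The atomic gas and the Saha equation are obtained there under a hypothesis: for every $N\ge3$, the energy of $N$ particles is at least $-E_*(N-1)$, with $E_*$ smaller than the atomic binding energy.\cite{BM} This is stability of matter with a nearly optimal constant. We know of no published proof of it for spin-1/2 charges, and of no rigorous derivation of the spectra.

Here we prove the hypothesis for bilayers at realistic separations and for strongly screened single layers (Theorem 1). We bound $\alpha$ from above in all the models considered, including that of Ref.~\citen{AY} (Theorem 2). We then derive the Saha equation (Theorem 3) and the occupied spectra (Theorem 4) from the stability inequality. The last three theorems are asymptotic as $T\to0$, and they do not reach the densities of the pure Mott transition proposed in Ref.~\citen{AY}.

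Section \ref{form} sets up the model and the three estimates that we need. Their consequences are drawn in \S\ref{res}, and \S\ref{sum} discusses what remains open.

\section{Formulation}\label{form}
\subsection{Model Hamiltonian}
We measure lengths and energies in units of the Bohr radius $a_{\rm 2D}$ and binding energy $E_{\rm 2D}$ of the ideal 2D exciton. Energies are counted from the band edges, and $\beta=1/T$. The Hamiltonian is
\begin{equation}
H=\mathcal K+\mathcal U,\qquad \mathcal K=\sum_i a_i\bm p_i^2,\qquad \mathcal U=\sum_{i<j}s_is_jV_{ij}(r_{ij}).
\end{equation}
Both species are spin-1/2 fermions, with charges $s_{\rm e}=-1$ and $s_{\rm h}=1$. The coefficients are $a_{\rm e}=m_{\rm r}/m_{\rm e}$ and $a_{\rm h}=m_{\rm r}/m_{\rm h}$, where $m_{\rm r}$ is the reduced mass. Thus $a_{\rm e}+a_{\rm h}=1$, and the center of mass of a pair has coefficient $a_{\rm X}=a_{\rm e}a_{\rm h}$.

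For a bilayer with separation $d\ge0$,
\begin{equation}
V_{\rm ee}=V_{\rm hh}=1/r,\qquad V_{\rm eh}=(r^2+d^2)^{-1/2}.
\end{equation}
The case $d=0$ is the model of Ref.~\citen{AY}. For a Keldysh layer\cite{Ke} with screening length $r_*$, all three potentials equal
\begin{equation}
V(r)=\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{r^2+t^2r_*^2}},\qquad \hat V(q)=\frac{2\pi}{q(1+r_*q)}.
\end{equation}
In every case $0\le V\le1/r$ and $1/r-V\le C/r^3$. Throughout, $C$ and $c$ denote positive constants independent of temperature and volume. The operator $-\Delta-V_{\rm eh}$ has an isolated, simple lowest eigenvalue $-E_{\rm X}$. Its normalized eigenfunction $\varphi$ is radial and decays exponentially.

We use the grand canonical Gibbs state $\rho$, with partition function $Z$, in a square of side $L$ with Dirichlet walls. The pair density is $n=\langle\mathcal N\rangle/2L^2$, where $\mathcal N$ counts all carriers. Put $z_a=e^{\beta\mu_a}$ and $\lambda^2=4\pi\beta$. We divide $\mu=\mu_{\rm e}+\mu_{\rm h}$ between the species so that the two ideal densities agree:
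\begin{equation}
n_{\rm f}=\frac{2z_{\rm e}}{a_{\rm e}\lambda^2}=\frac{2z_{\rm h}}{a_{\rm h}\lambda^2},\qquad
n_{\rm X}=\frac{4z_{\rm e}z_{\rm h}e^{\beta E_{\rm X}}}{a_{\rm X}\lambda^2}=\lambda^2n_{\rm f}^2e^{\beta E_{\rm X}}.
\end{equation}
Here $n_{\rm X}$ is the ideal exciton density. We set
\begin{equation}
\alpha=n_{\rm f}/n,\qquad x=n\lambda^2e^{\beta E_{\rm X}},\qquad y=n_{\rm X}/n_{\rm f}.
\end{equation}
Thus $\alpha$ is the ratio of Ref.~\citen{AY} for nondegenerate carriers in unshifted bands, evaluated at the exact chemical potential. Theorem 4 identifies it with a spectral weight. The Saha equation reads $\alpha+x\alpha^2=1$.

The symbol $o(1)$ always refers to $T\to0$ and is uniform in $L\ge\beta^2$. In particular, $L\to\infty$ may be taken first.

Short-range errors will be controlled by a form of local exclusion.\cite{DL}

\begin{lemma}
For a nonincreasing function $g\ge0$, let $[g]=\sup_{r\le1}rg(r)+\int_{r>1}g\,d^2r$. Then $\sum_{i<j}g(r_{ij})\le C[g](\mathcal K+\mathcal N)$.
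\end{lemma}

{\it Proof.} Tile the plane by squares of side $s$, and let $\Pi_s$ count the pairs that share a square. A square has four Neumann zero modes. Hence $k\ge5$ carriers in it have kinetic energy at least $ck^2/s^2$. For $s=1$, the sum of the squared occupation numbers is therefore at most $C(\mathcal K+\mathcal N)$. By the Schwarz inequality, this handles all pairs with $r\ge1/2$.

Now divide each square into $J^2$ subsquares. H\"older's inequality and the embedding $H^1\subset L^8$ give
\[
\int_{\rm subsquare}|u|^2\le CJ^{-3/2}\int_{\rm square}(|u|^2+s^2|\nabla u|^2).
\]
We use this in squares with $k\le4$, and the exclusion bound in the others, to get
\[
\Pi_{s/J}\le CJ^{-3/2}\Pi_s+Cs^2\mathcal K .
\]
Fix $J$ with $CJ^{-3/2}\le J^{-5/4}$, iterate, and average over translations of the tiling. The number of pairs closer than $r\le1/2$ is then at most $Cr^{5/4}(\mathcal K+\mathcal N)$. Integration against $dr/r^2$ completes the proof. $\square$

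The lemma also shows that $Z$ is finite. Each potential is $1/R$, or an average of such terms, with $R$ a three-dimensional distance. The part $(1-e^{-R/b})/R$ is a positive mixture of Gaussians, so it contributes at least $-\mathcal N/2b$. By the rescaled lemma, the rest contributes at least $-C(b\mathcal K+\mathcal N/b)$. A small $b$ gives $H\ge\mathcal K/2-C\mathcal N$.

\subsection{Stability inequality}
The inequality in question is the following. There exist $\delta>0$ and $E_*<E_{\rm X}$ such that, on the whole plane and for every composition of $N\ge3$ carriers,
\begin{equation}
H_\delta\equiv(1-\delta)\mathcal K+\mathcal U\ge-E_*(N-1).\tag{S}
\end{equation}
For $d=0$, scaling shows that this is equivalent to Fefferman's form with $\delta=0$. Widely separated excitons show that $E_*\ge E_{\rm X}/2$.

\begin{theorem}
Inequality (S) holds for the bilayer if $d\ge3/2$ and $1/2\le m_{\rm h}/m_{\rm e}\le2$. It holds for the Keldysh layer, with any masses, if $r_*$ is sufficiently large.
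\end{theorem}

We use the Lieb-Thirring inequality\cite{LT} with the constant of Read and Schulz,\cite{RS} which is $2/\sqrt3$ times the semiclassical one. It states that the negative eigenvalues of $-\Delta-W$ in 2D sum to at least
\begin{equation}
-C_{\rm LT}\int W^2d^2r,\qquad C_{\rm LT}=\frac1{4\sqrt3\,\pi}.\label{LT}
\end{equation}
We apply it to each species in the field of the other, and finish with Onsager's positivity argument.\cite{On}

\begin{lemma}
Let $\Gamma\ge4C_{\rm LT}/[(1-\delta)(\sqrt{a_{\rm e}}+\sqrt{a_{\rm h}})^2]$. Define $M(t)=\Gamma t^2$ for $t\le1/2\Gamma$, and $M(t)=t-1/4\Gamma$ otherwise. Suppose that a radial function $Q$ with integrable $\hat Q$ satisfies
\[
Q\le V_{\rm ee},\qquad \hat Q\ge M(\hat V_{\rm eh}).
\]
Then $H_\delta\ge-NQ(0)/2$.
\end{lemma}

{\it Proof.} Put $\hat W=\min(\hat V_{\rm eh},1/2\Gamma)$ and $c_a=\sqrt{a_a}/(\sqrt{a_{\rm e}}+\sqrt{a_{\rm h}})$. Let $\nu_a$ be the sum of unit point masses at the carriers of species $a$. For fixed hole positions, Eq.~(\ref{LT}) with two spin states gives
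\[
(1-\delta)\mathcal K_{\rm e}-c_{\rm e}\sum_{\text{e-h pairs}}W\ge-\frac\Gamma2\int(W*\nu_{\rm h})^2 .
\]
Add the same inequality with the species exchanged, noting that $c_{\rm e}+c_{\rm h}=1$. Then replace the repulsion between like charges by $Q$. This yields
\begin{align*}
H_\delta+\frac N2Q(0)\ge\inf_{\rm positions}\int\frac{d^2q}{(2\pi)^2}\Big[&\tfrac12(\hat Q-\Gamma\hat W^2)(|\hat\nu_{\rm e}|^2+|\hat\nu_{\rm h}|^2)\\
&-(\hat V_{\rm eh}-\hat W)\,{\rm Re}\,\hat\nu_{\rm e}\hat\nu_{\rm h}^*\Big].
\end{align*}
The integrand is nonnegative, because $\hat Q-\Gamma\hat W^2\ge\hat V_{\rm eh}-\hat W\ge0$. $\square$

{\it Proof of Theorem 1.} For the bilayer, $a_{\rm e}a_{\rm h}\ge2/9$. We may therefore take $\delta=1/200$ and $4\pi\Gamma=6/5$.

{\it (a) Choice of $Q$.} Let $\hat Q=2\pi v(qd)/q$, where
\begin{equation}
v(s)=(1-\theta)(1-s/S)_+^2+\theta e^{-s}.
\end{equation}
Then $d\,Q(0)=(1-\theta)S/3+\theta$, and
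\[
Q(r)=(1-\theta)\frac{F(Sr/d)}r+\theta V_{\rm eh}(r),\qquad F(t)=t\int_0^1(1-u)^2J_0(tu)\,du .
\]
The function $[1-(1-r)_+^2]/r$ is the Coulomb energy of two uniformly charged spherical shells of unit diameter at distance $r$. It is therefore positive definite. Its 2D Fourier transform is $2\pi[1-F(q)]/q$, so $F\le1$. Hence $Q\le1/r$.

Put $\zeta=4\pi\Gamma d$, and choose $s_1$ with $s_1e^{s_1}\le\zeta$. Since $M(t)\le\Gamma t^2$ for all $t$, the condition on $\hat Q$ follows from
\begin{align}
v(s)&\ge e^{-s}-s/2\zeta&&(s\le s_1),\label{c1}\\
\Delta(s)\equiv v(s)-\zeta e^{-2s}/2s&\ge0&&(s\ge s_1).\label{c2}
\end{align}
We verify these conditions for two sets of parameters:
\begin{center}
\begin{tabular}{cccccc}
\hline
$d$&$\zeta$&$S$&$\theta$&$s_1$&$d\,Q(0)$\\
\hline
$3/2$&1.8&1.53&0.14&0.8&0.5786\\
$3$&3.6&1.86&0.20&1.1&0.6960\\
\hline
\end{tabular}
\end{center}

For $s\le1.2$ we have $e^{-s}\le1-s+s^2/2-7s^3/60$. Maximizing a quadratic in $s$ gives
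\[
\frac{e^{-s}-v(s)}s\le(1-\theta)\Big[\frac2S-1+\frac{15}7\Big(\frac12-\frac1{S^2}\Big)^2\Big].
\]
The right side is below $0.274<1/3.6$ for the first set, and below $0.137<1/7.2$ for the second. This proves Eq.~(\ref{c1}).

For Eq.~(\ref{c2}), direct evaluation gives the following lower bounds on $\Delta$:
\begin{center}
\begin{tabular}{c|ccccc|ccc}
\hline
&\multicolumn{5}{c|}{$d=3/2$}&\multicolumn{3}{c}{$d=3$}\\
$s$&0.8&1.1&1.3&1.4&1.48&1.1&1.5&1.7\\
$10^4\Delta$&315&238&61&16&12&188&148&71\\
\hline
\end{tabular}
\end{center}
At the last node of each set, the decreasing function $\zeta e^{-s}/2s$ equals $0.138\ldots$ and $0.193\ldots$, respectively. These values are below $\theta$, so $\Delta>0$ beyond the last node. They are above $\theta/4$, so $\zeta e^{-2s}/2s-\theta e^{-s}$ is convex up to that node. In this range, therefore, $\Delta''\le2(1-\theta)/S^2$.

Between nodes a distance $h$ apart, $\Delta$ can thus lie below its chord by at most $0.092h^2$ for the first set and $0.058h^2$ for the second. On every interval this is less than both end values. This proves Eq.~(\ref{c2}).

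{\it (b) Four or more carriers.} After lengths are rescaled, $d\,H_\delta=(1-\delta)\mathcal K/d+\mathcal U|_{d=1}$. This is affine in $1/d$. At $1/d=0$ it is at least $-N/2$, since $V_{\rm ee}\ge V_{\rm eh}$ and $V_{\rm eh}$ is positive definite. Hence $d\,H_\delta\ge-NI/2$, where $I$ interpolates linearly in $1/d$ between the values $0.5786$, $0.696$ and $1$ at $1/d=2/3$, $1/3$ and $0$.

The trial function $\exp(-t\sqrt{r^2+d^2}/2d)$ gives
\begin{equation}
d\,E_{\rm X}\ge\frac t{1+t}-\frac{t^2}{4d}\Big[1-\frac{t^2e^tE_1(t)}{1+t}\Big],
\end{equation}
where $E_1$ is the exponential integral. The values $E_1(1.2)=0.15840\ldots$ and $E_1(2.5)=0.024914\ldots$ lead to
\begin{equation}
d\,E_{\rm X}\ge0.5454-\frac{0.2362}d,\qquad d\,E_{\rm X}\ge0.7142-\frac{0.7157}d.\label{var}
\end{equation}
Multiplied by $3/2$, the first bound exceeds $0.581$ at $d=3/2$ and $0.699$ at $d=3$. The second exceeds $0.713$ at $d=3$ and $1.07$ at $d=\infty$. By linearity in $1/d$, we get $I<\frac32d\,E_{\rm X}$ for all $d\ge3/2$. Since $N/2\le\frac23(N-1)$ for $N\ge4$, inequality (S) holds for these $N$.

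{\it (c) Three carriers.} Only the case of two like charges and one opposite charge needs an argument. Let $r_1$ and $r_2$ be the distances from the opposite charge, and let $P(r)=(r^2+d'^2)^{-1/2}$. Write $r_j=d'\tan\vartheta_j$. Then $r_{12}\le r_1+r_2$ implies
\[
d'\,[P(r_1)+P(r_2)-1/r_{12}]\le\cos\vartheta_1+\cos\vartheta_2-\cos\vartheta_1\cos\vartheta_2\le1 .
\]
Share the kinetic energy of the opposite charge equally between the two e-h pairs. Each pair then has relative kinetic coefficient at least $\frac23(1-\delta)$, and its remaining attraction is $V_{\rm eh}-P$. We apply Eq.~(\ref{LT}) to each pair, using
\[
\int(V_{\rm eh}-P)^2d^2r=2\pi\ln\frac{(d+d')^2}{4dd'} .
\]
The choices $d'=d$ and $d'=2d$ give $d\,H_\delta\ge-\min(1,\frac12+0.11d)$.

The bounds in Eq.~(\ref{var}) are increasing and concave in $d$. A comparison at $d=3/2$, $3$ and $4$ therefore shows that this minimum is below $2d\,E_{\rm X}$ for all $d\ge3/2$. This completes the bilayer case.

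{\it (d) Keldysh layer.} Take $\delta=1/2$ and $\hat Q=\hat V-\hat V/(1+4\Gamma\hat V)$, which is at least $M(\hat V)$. The Fourier transform of $V-Q$ is
\[
\frac{2\pi}{r_*q^2+q+8\pi\Gamma}=2\pi\int_0^\infty e^{-t(r_*q^2+q+8\pi\Gamma)}dt .
\]
Thus $V-Q$ is a mixture of convolutions of Gaussians with Poisson kernels, and is nonnegative. Integration over $q$ gives $r_*Q(0)=\frac12\ln r_*+O(1)$. A Gaussian trial function of width $\sqrt{r_*}$ gives $r_*E_{\rm X}\ge\frac12\ln r_*-O(1)$. Since $N/2\le\frac34(N-1)$ for $N\ge3$, inequality (S) holds for large $r_*$. $\square$

\subsection{Insertion of carriers}\label{ins}
Lower bounds on densities will come from inserting carriers into an empty part of the gas. This subsection does not use (S).

Put $\ell=\beta$ and $w=\sqrt\beta$. Let $\bm r_0$ be a point at least $3\ell$ from the walls. An overline will denote the average over such points. Let $D$ be the square of side $\ell+4w$ centered at $\bm r_0$, and let $\mathcal N_D$ count the carriers in it.

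Choose a smooth, real, even window $\eta$ that equals one on the square of side $\ell-w$ and vanishes outside the square of side $\ell+w$. We require that it vary on the scale $w$ and that $\sum_{\bm m\in\mathbb Z^2}\eta^2(\bm r+\ell\bm m)=1$. Then the functions
\[
u_{\bm k}=\ell^{-1}\eta(\bm r-\bm r_0)e^{i\bm k\cdot\bm r},\qquad \bm k\in(2\pi/\ell)\mathbb Z^2,
\]
are orthonormal.

An electron or hole {\it mode} is $u_{\bm k}$ times a spin state. An exciton mode is $u_{\bm k}$ in the center of mass, times one of four spin states, times $\varphi$ smoothly cut off at radius $w$ and normalized. All modes are supported in $D$.

A mode $\psi$ has carrier number $N_\psi$, charge $q_\psi$ and chemical potential $\mu_\psi$. Its ideal energy $E_\psi$ is $a_ak^2$ or $a_{\rm X}k^2-E_{\rm X}$. Its mean energy is $E_\psi+O(T^{3/2})$, uniformly in $\bm k$. Put $\gamma_\psi=e^{-\beta(E_\psi-\mu_\psi)/2}$. The sums of $\gamma_\psi^2$ over the three families are $\ell^2n_{\rm f}$, $\ell^2n_{\rm f}$ and $\ell^2n_{\rm X}$, up to factors $1+o(1)$.

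The surrounding gas is described by
\begin{equation}
\Phi(\bm r)=\sum_i\frac{s_i}{|\bm r-\bm r_i|},\qquad Y=\sum_i\frac{\ell^3}{(\ell+|\bm r_i-\bm r_0|)^3},\qquad\chi=\prod_i\vartheta(\bm r_i).
\end{equation}
Here $\vartheta$ rises smoothly from zero at distance $2\ell$ from $\bm r_0$ to one at distance $3\ell$, and satisfies $|\nabla\vartheta|^2\le C\vartheta(1-\vartheta)$. It follows that
\begin{equation}
1-\chi\le CY,\qquad\sum_i|\nabla_i\chi|^2\le C\chi\min(1,Y),\qquad\overline{\langle Y\rangle}\le C\ell^2n .\label{Y}
\end{equation}

Let $0\le G\le\chi$ be a Lipschitz function of the configuration, and put $J=c^\dagger(\psi)G$, where $c^\dagger(\psi)$ creates the mode. In an eigenbasis of $H$ and the particle numbers, the distribution of the insertion energy is
\[
d\nu(\omega)=\sum_{i,j}\rho_i|\langle j|J|i\rangle|^2\delta(\omega-E_j+E_i)\,d\omega .
\]
Its mass is $\langle G^2\rangle$. With $\Omega=\rho^{1/2}$, detailed balance gives
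\begin{equation}
\langle JJ^\dagger\rangle=\int e^{-\beta(\omega-\mu_\psi)}d\nu,\qquad{\rm Tr}\,\Omega J\Omega J^\dagger=\int e^{-\beta(\omega-\mu_\psi)/2}d\nu .\label{db}
\end{equation}

The inserted and existing carriers have disjoint supports, so no exchange terms arise. Hence
\begin{equation}
\int\omega\,d\nu=\big\langle G^2\,[E_\psi+O(T^{3/2})+q_\psi\Phi(\bm r_0)+O(Y)]\big\rangle+\Big\langle\sum_ia_i|\nabla_iG|^2\Big\rangle .\label{mom}
\end{equation}
Here the interaction has been expanded to second order about $\bm r_0$. The dipole term vanishes because $|\psi|^2$ is symmetric under inversion.

Now put $J_\psi=c^\dagger(\psi)\chi$, so that $J_\psi^\dagger J_{\psi'}=\delta_{\psi\psi'}\chi^2$. Call $\bm r_0$ {\it good} if $\langle Y\rangle\le T^{3/2}$. When $n\le T^4$, Eq.~(\ref{Y}) shows that all but a fraction $O(\sqrt T)$ of the points are good.

At a good point we apply Jensen's inequality to Eq.~(\ref{db}), as in the energy-entropy inequalities of Ref.~\citen{RFV}. With $\phi=\langle\chi^2\Phi(\bm r_0)\rangle/\langle\chi^2\rangle$, we obtain, uniformly in $\psi$,
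\begin{align}
\langle J_\psi J_\psi^\dagger\rangle&\ge(1-o(1))\,\gamma_\psi^2e^{-\beta q_\psi\phi},\label{J1}\\
{\rm Tr}\,\Omega J_\psi\Omega J_\psi^\dagger&\ge(1-o(1))\,\gamma_\psi e^{-\beta q_\psi\phi/2}.\label{J2}
\end{align}
The unknown potential $\phi$ will drop out when electrons and holes are added, because $\cosh\ge1$.

\subsection{Decomposition into cells}
For the opposite bound we cut the plane into independent cells. This follows the strategy of Refs.~\citen{CLY} and \citen{GS}, with random lines in place of their cubes and simplices.

\begin{lemma}
Assume (S), and fix $0<\gamma<E_{\rm X}-E_*$. Let $Z'$ be the partition function of $H-T^2\mathcal K$. Uniformly for $y\le e^{\beta\gamma}$,
\[
\ln Z\le\ln Z'\le(1+o(1))L^2(2n_{\rm f}+n_{\rm X}).
\]
\end{lemma}

{\it Proof.} Draw an isotropic Poisson process of lines, such that a segment of length $r$ is uncut with probability $h=e^{-r/b}$, where $b=\beta^5$. Add a randomly shifted square grid of side $b'=\beta^{13}$. The grid leaves a segment uncut with a probability $h'\ge1-Cr/b'$.

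Let $j$ be a smooth radial probability density supported in the disk of radius $\ell$, with $\int|\nabla\sqrt j|^2\le CT^2$. For each cell $c$, put $\xi_c=(1_c*j)^{1/2}$. Then $\sum_c\xi_c^2=1$, and the Schwarz inequality gives $\sum_c|\nabla\xi_c|^2\le CT^2$. The mean of $\sum_c\xi_c^2(\bm r)\xi_c^2(\bm r')$ over the random cells is $\tilde h(\bm r-\bm r')$, where $\tilde h=(hh')*j*j$.

Each pair potential can be written as
\begin{equation}
V=V\tilde h+\frac{1-h}r+\Big[V(h-\tilde h)+\Big(V-\frac1r\Big)(1-h)\Big].
\end{equation}
The second term is positive definite and the same for all pairs, so it contributes at least $-\mathcal N/2b$. To estimate the bracket, we use the Lipschitz bound on $h$ for $r\le4\ell$ and its second derivatives for $r>4\ell$. The modulus of the bracket is then at most a constant times
\[
g(r)=\frac{e^{-r/2b}}r\Big[\frac{\ell^2}{b(\ell+r)}+\frac b{b'}\Big]+\min\Big(\frac1r,\frac1{r^3}\Big)\min\Big(1,\frac rb\Big).
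\]
Since $[g]=O(T^3\ln\beta)$, Lemma 1 bounds this contribution by $T^2(\mathcal K+\mathcal N)$.

We now use localization in Fock space (Ref.~\citen{HLS}, Appendix A). For a partition $\sum_c\xi_c^2=1$, a number-conserving state has localized states whose reduced density matrices are the original ones multiplied by $\xi_c$ in every argument. The sum of their entropies is at least the original entropy. Together with the preceding bounds and the Gibbs variational principle, this gives
\[
\ln Z'\le\mathbb E\sum_c\ln Z_c .
\]
Here $Z_c$ belongs to $(1-2T^2)\mathcal K+\mathcal U-CT^2\mathcal N$, with Dirichlet conditions on the part $D_c$ of the box within distance $\ell$ of $c$. Each $D_c$ has diameter at most $2b'$. A disk met by $k$ lines meets at most $2^k$ cells, and $\ell\ll b$. Hence $\mathbb E\sum_c|D_c|\le(1+o(1))L^2$.

It remains to bound $\ln Z_c\le Z_c-1$ sector by sector.
\begin{itemize}
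\item One carrier contributes at most $(1+o(1))\,2n_{\rm f}|D_c|$.
\item Two like carriers contribute at most $(Cn_{\rm f}|D_c|)^2$.
\item For an e-h pair, the Dirichlet heat kernel is bounded by that of the whole plane. The lowest relative level is $-E_{\rm X}+O(T^2)$, and it contributes at most $(1+o(1))n_{\rm X}|D_c|$. The rest of the relative spectrum is separated from it by a gap. The relative heat kernel at unit time is bounded, since $1/r$ is in the Kato class.\cite{Si} The rest therefore contributes at most $Cb'^2e^{-c\beta}n_{\rm X}|D_c|$.
\item For $N\ge3$, inequality (S) leaves kinetic energy $\delta\mathcal K/2$ to spare. These sectors contribute at most
\[
e^{-\beta E_*}\sum_{N\ge3}\frac{(Cn_{\rm f}|D_c|e^{\beta E_*})^N}{N!}.
\]
\end{itemize}
The quantity $n_{\rm f}e^{\beta E_*}=ye^{-\beta(E_{\rm X}-E_*)}/\lambda^2$ is exponentially small, whereas $|D_c|$ is bounded by a power of $\beta$. The second and fourth contributions are thus $o(n_{\rm f}|D_c|)$. $\square$

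\section{Results}\label{res}
\subsection{Phase diagram}
Our first result on $\alpha$ holds for all the models, including $d=0$, and for all masses. Let $-2E_{\rm X}-E_{\rm B}$ be the lowest energy of two electrons and two holes.

\begin{theorem}
Fix $B<E_{\rm B}$. Uniformly over the Gibbs states with $n\le T^4$,
\begin{equation}
\alpha+x\alpha^2+ne^{\beta B}x^2\alpha^4\le1+o(1).\label{bound}
\end{equation}
\end{theorem}

{\it Proof.} Add a fourth family of modes. Each is $u_{\bm k}$ in the center of mass, times a fixed internal state of two electrons and two holes. We choose this state smooth, compactly supported, of definite parity, and with energy below $-2E_{\rm X}-B$. Equation (\ref{J1}) applies unchanged. For this family,
\[
\sum_\psi\gamma_\psi^2\ge(1-o(1))\,\ell^2\,\frac{a_{\rm X}\lambda^2}8\,n_{\rm X}^2e^{\beta B}.
\]
The $J_\psi$ are contractions with orthogonal ranges, so $\mathcal N_D\ge\sum_\psi N_\psi J_\psi J_\psi^\dagger$. At good points and small $T$, it follows that
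\[
\langle\mathcal N_D\rangle\ge(1-o(1))\,2\ell^2\big(n_{\rm f}\cosh\beta\phi+n_{\rm X}+n_{\rm X}^2e^{\beta B}\big).
\]
On the other hand, $\overline{\langle\mathcal N_D\rangle}\le(1+o(1))\,2\ell^2n$. Divide by $2\ell^2n$ and use $n_{\rm X}/n=x\alpha^2$. $\square$

Thus $\alpha$ cannot exceed its Saha value asymptotically anywhere in the region $n\le T^4$. In particular, $\alpha\to0$ whenever $x\to\infty$ there.

For $d=0$, variational calculations give $E_{\rm B}\ge0.19$.\cite{USV} Consider a curve $n=e^{-\epsilon/T}$ with $0<\epsilon<B<E_{\rm B}$. Along it, Eq.~(\ref{bound}) puts $\alpha$ below the Saha value by a factor of at least $(1-o(1))e^{(B-\epsilon)/4T}$. Yet $n\lambda^2\to0$ on this curve. The classical condition $n\lambda^2\ll1$ used in Ref.~\citen{AY} is therefore not sufficient for the Saha equation at low temperature.

\subsection{Thermodynamic quantities}
Under (S), the Saha bound is attained throughout the crossover.

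\begin{theorem}
Assume (S), which holds for the systems of Theorem 1. Fix $0<\gamma<E_{\rm X}-E_*$. Uniformly for $0<y\le e^{\beta\gamma}$,
\begin{equation}
n=(1+o(1))(n_{\rm f}+n_{\rm X}),\qquad\alpha+x\alpha^2=1+o(1).
\end{equation}
The pressure $T\ln Z/L^2$ equals $(1+o(1))(1+\alpha)nT$.
\end{theorem}

{\it Proof.} Multiply both fugacities by $e^t$. Then $\ln Z(t)$ is convex, vanishes at $t=-\infty$, and has derivative $\langle\mathcal N\rangle$. Lemma 3, with a slightly larger $\gamma$, applies for $t\le2$.

For $t\le1$, convexity gives $\langle\mathcal N\rangle\le\ln Z(2)\le CL^2(n_{\rm f}+n_{\rm X})$. This density is exponentially small, because $\gamma<E_{\rm X}/2$. Theorem 2 therefore applies and gives
\[
\langle\mathcal N\rangle\ge(1-o(1))\,2L^2(e^tn_{\rm f}+e^{2t}n_{\rm X}).
\]
Integrate from $t=-\infty$ and compare with Lemma 3. For $|t|\le1$ we obtain
\[
\ln Z(t)=(1+o(1))L^2(2e^tn_{\rm f}+e^{2t}n_{\rm X}).
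\]
By convexity, this asymptotic formula may be differentiated at $t=0$. All the assertions follow. $\square$

For later use, the Peierls-Bogoliubov inequality gives $T\langle\mathcal K\rangle\le\ln Z'$. Hence $\langle\mathcal K\rangle/L^2\le C\beta n$. Lemma 1, with $g=\ell^3/(\ell+r)^3$, then gives
\begin{equation}
\overline{\langle Y^2\rangle}\le C\ell^4\langle\mathcal K+\mathcal N\rangle/L^2\le C\beta^5n .\label{Y2}
\end{equation}

\subsection{Single-particle spectra}
Let $c_\sigma(\bm r)$ annihilate an electron, and let $c_\sigma(\bm k)$ be its unitary Fourier transform. The occupied electron spectrum per unit area is the measure
\begin{equation}
\mathcal A_{\rm e}(\bm k,\omega)=\frac1{L^2}\sum_{\sigma,i,j}\rho_j|\langle i|c_\sigma(\bm k)|j\rangle|^2\delta(\omega-E_j+E_i).
\end{equation}
In the notation of Ref.~\citen{AY}, this is $2A_{\rm e}(k,\omega)f_{\rm F}(\omega-\mu_{\rm e})/(2\pi)^3$.

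\begin{theorem}
Assume (S), and let $T\to0$ at fixed $y$. Then $\alpha\to\alpha_0=1/(1+y)$, and $\mathcal A_{\rm e}/n$ converges weakly to the probability measure
\begin{equation}
\alpha_0\,\delta(\bm k)\delta(\omega)+(1-\alpha_0)\,|\varphi_{\bm k}|^2\,\delta(\omega+E_{\rm X}+a_{\rm h}k^2).\label{spec}
\end{equation}
Here $\varphi_{\bm k}$ is the unitary Fourier transform of $\varphi$. The hole spectrum has the same limit, with $a_{\rm h}$ replaced by $a_{\rm e}$.
\end{theorem}

The free energy alone does not determine this limit. A slowly varying electrostatic potential costs little energy per unit area, but it would shift the lines. We exclude such a potential first.

{\it Proof. (a) The potential is small.} Fix $\tau>0$ and $\bm r\in D$, and write $\Phi=\Phi(\bm r)$. Let $g_0$ vanish below 1, equal one above 2, and be linear in between.

For $m\ge\tau$, insert the electron mode with $\bm k=0$, recentered at $\bm r$, using $G=\chi g_0(\Phi/m)$. Its support lies within $3\ell/2$ of $\bm r_0$. Equation (\ref{mom}) therefore holds with $\Phi(\bm r)$ in place of $\Phi(\bm r_0)$.

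Integrate the inequality $-\omega-m/2\le Te^{-\beta(\omega+m/2)}$ against $\nu$. We have $\langle JJ^\dagger\rangle\le C\langle Y\rangle$, and $\sum_i|\nabla_i\Phi|^2\le CY$ on the support of $\chi$. For small $T$, this gives
\[
\frac m4\langle G^2\rangle\le C\Big(\frac{e^{-\beta m/2}}{z_{\rm e}}+\frac1{m^2}\Big)\langle Y\rangle+C\langle\chi Y1_{\Phi>m}\rangle .
\]
Multiply by $m$ and sum over $m=\tau,2\tau,4\tau,\ldots$. The left side then controls $\langle\chi^2\Phi^21_{\Phi>2\tau}\rangle$. The last term sums to at most $C\langle\chi|\Phi|Y\rangle$. Inserting a hole treats negative $\Phi$ in the same way. After the Schwarz inequality, we get
\[
\langle\chi^2\Phi^2\rangle\le C\tau^2+C\langle Y^2\rangle+C_\tau\Big(1+\frac{e^{-\beta\tau/2}}{\min_az_a}\Big)\langle Y\rangle .
\]
The right side does not depend on $\bm r$. At fixed $y$ we have $\overline{\langle Y\rangle}/z_a\le C\beta$. Since $\tau$ is arbitrary, Eq.~(\ref{Y2}) shows that the average over $\bm r_0$ of $\sup_D\langle\chi^2\Phi^2\rangle$ tends to zero.

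{\it (b) Inserted carriers move freely.} Extend $J_\psi=c^\dagger(\psi)\chi$ to any wave function of at most two carriers supported in $D$. For the vacuum, $J=\chi$. Put $R_\psi=[H,J_\psi]-J_{H\psi}$.

This remainder consists of $c^\dagger(\psi)[\mathcal K,\chi]$ and of the interaction with the surrounding gas. In the Hilbert-Schmidt norm,
\begin{equation}
\|R_\psi\Omega\|\le\varepsilon\|\psi\|,\qquad\varepsilon^2=C\Big(\sup_D\langle\chi^2\Phi^2\rangle+\langle Y^2\rangle+\|[\mathcal K,\chi]\Omega\|^2\Big).\label{rem}
\end{equation}
By Eq.~(\ref{Y}), the last term is at most $C\langle Y^2\rangle$ plus $C$ times the kinetic energy within $3\ell$ of $\bm r_0$. Hence $\overline{\varepsilon^2}\to0$.

{\it (c) Local form of the state.} Using the electron, hole and exciton modes, define
\[
\Omega_0=\sum_\psi\gamma_\psi J_\psi\Omega J_\psi^\dagger .
\]
The operators $J_\psi\Omega J_\psi^\dagger$ are mutually orthogonal and have norm at most one. With Theorem 3, this gives ${\rm Tr}\,\Omega_0\mathcal N_D\Omega_0\le(1+o(1))2\ell^2n$.

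The overlap ${\rm Tr}\,\Omega\mathcal N_D\Omega_0$ is nonnegative. By Eq.~(\ref{J2}), it is at least $(1-o(1))2\ell^2n$ at good points. Expanding the square therefore yields
\begin{equation}
\overline{\|\mathcal N_D^{1/2}(\Omega-\Omega_0)\|^2}=o(\ell^2n).\label{loc}
\end{equation}
We now discard a vanishing fraction of the points $\bm r_0$. The remaining points are good, have $\varepsilon=o(1)$, and satisfy Eq.~(\ref{loc}) without the average. They also have $\|\chi\Omega\chi\|\to1$.

{\it (d) The two lines.} Regard $\Xi=c_\sigma(\bm r)\Omega$ as a function of $(\bm r,\sigma)$ with Hilbert-Schmidt values. Then $L^2\mathcal A_{\rm e}$ is the joint spectral measure, in the vector $\Xi$, of the commuting operators $\bm k=-i\nabla$ and $\omega=-[H,\cdot\,]$.

Replace $\Xi$ by $1_D\Xi$ and integrate over all $\bm r_0$ in the plane. This multiplies the measure by $|D|$ and convolves it in $\bm k$ with a probability density of scale $1/\ell$. The discarded points, and those near or beyond the walls, carry negligible mass, since the remaining points already account for the density in Theorem 3. It thus suffices to treat $1_D\Xi$ at the remaining points.

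By Eq.~(\ref{loc}), we may replace $1_D\Xi$ by $\Xi_{\rm e}+\Xi_{\rm X}$, where
\[
\Xi_{\rm e}=\sum_{\rm electron}\gamma_\psi\,\psi(\bm r,\sigma)\,\chi\Omega J_\psi^\dagger,\qquad
\Xi_{\rm X}=\sum_{\rm exciton}\gamma_\psi\,J_{\psi(\bm r,\sigma;\cdot)}\,\Omega J_\psi^\dagger .
\]
Here $\psi(\bm r,\sigma;\cdot)$ is the wave function of the hole left behind.

The squared norm of $\Xi_{\rm e}$ is $(1+o(1))\ell^2n_{\rm f}$. The weights $\gamma_\psi^2$ confine the mode momenta to order $\sqrt T$. With Eq.~(\ref{rem}), this shows that $\|\bm k\,\Xi_{\rm e}\|^2$ and $\|\omega\,\Xi_{\rm e}\|^2$ are $o(\ell^2n)$. We obtain the first term of Eq.~(\ref{spec}).

In the left factor of $\Xi_{\rm X}$, replace the internal wave function by a fixed normalized $\tilde\varphi\in C_c^\infty$. Call the resulting modes $\tilde\psi$. The relative error in norm is at most $\|\varphi-\tilde\varphi\|+o(1)$.

Commuting with $H$ produces remainders on the left and on the right of $\Omega$. The left remainders for different modes are orthogonal, because $J_\psi^\dagger J_{\psi'}=0$. The right remainders are orthogonal, because the $\tilde\psi$ are orthonormal. Both sums have squared norm $o(\ell^2n)$. This follows from Eq.~(\ref{rem}) and from the fact that $\|(H-E_\psi)\psi\|^2\to0$ when averaged with the weights $\gamma_\psi^2$.

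Apart from these remainders, $\omega+E_{\rm X}+a_{\rm h}k^2$ acts on $\tilde\psi$ as
\[
a_{\rm h}(\bm p_{\rm e}-\bm p_{\rm h})\cdot(\bm p_{\rm e}+\bm p_{\rm h})+(E_\psi+E_{\rm X}).
\]
This tends to zero in the same weighted mean, since the total momentum is of order $\sqrt T$. The measure thus concentrates on $\omega=-E_{\rm X}-a_{\rm h}k^2$. Its mass is $(1+o(1))\ell^2n_{\rm X}$, and its normalized momentum distribution tends to $|\tilde\varphi_{\bm k}|^2$.

Letting $\tilde\varphi\to\varphi$ gives the second term of Eq.~(\ref{spec}). The two limits have disjoint supports, so the cross terms vanish. The proof for holes is the same. $\square$

The quasiparticle weight therefore coincides with the thermodynamic ionization ratio. The satellite in the electron spectrum has mass exactly $-m_{\rm h}$, and no weight lies elsewhere.

\section{Summary and Discussion}\label{sum}
We proved the stability inequality (S) for spin-1/2 bilayers with $d\ge\frac32a_{\rm 2D}$ and mass ratio at most two. With the GaAs parameters of Ref.~\citen{AY}, this covers separations from about 13 nm upward. We also proved it for single layers with a large Keldysh length. In these systems, the Saha crossover, the quasiparticle weight and the negative-mass satellite are now consequences of the Hamiltonian, with complexes of every size under control.

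For the bare single layer we have not proved (S). Lemma 2 fails there because $\int\hat V_{\rm eh}^2d^2q$ diverges at large $q$. Theorems 3 and 4 are therefore conditional for that model. Theorem 2 is not conditional. It shows that the Saha description must fail at densities $e^{-\epsilon/T}$ with $0<\epsilon<E_{\rm B}$, well before quantum degeneracy sets in.

Our estimates do not bound the errors at a specified temperature. They also leave open whether a first-order transition occurs near $na_{\rm 2D}^2\sim10^{-2}$.

\end{document}
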